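\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ct}{\mathcal{C}^\theta}
\newcommand{\dt}{\delta^\theta}
\newcommand{\lt}{l^\theta}
\newcommand{\sfQ}{\mathsf{Q}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Connectedness of flip-flop systems \\ of Moufang twin buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the flip-flop system of a quasi-flip of a $2$-spherical Moufang twin building is connected, homogeneous and geometric whenever the root groups are uniquely $2$-divisible and have at least five elements. This settles a case left open by Gramlich, Horn and M\"uhlherr. For split reductive and split Kac--Moody groups we prove connectedness over every field with at least five elements, including characteristic two. The bound five is optimal in both results. We also remove the assumption of odd characteristic from the finite generation theorem for centralizers of quasi-flips.
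\end{abstract}

\section{Introduction}

Let $\theta$ be an involution of a reductive group or of a Kac--Moody group that interchanges the two halves of the associated twin building. The chambers that $\theta$ moves as far as possible form its flip-flop system $\Ct$. For a reductive group this system encodes the minimal $\theta$-split parabolic subgroups of \cite{HW}. For unitary forms over finite fields it is the geometry behind Phan's presentations. Bennett, Gramlich, Hoffman and Shpectorov \cite{BGHS} asked when a flip-flop system is the chamber system of a geometry.

Gramlich, Horn and M\"uhlherr \cite[Theorem 7.8]{GHM} answered this question for two classes of $2$-spherical RGD systems: those with finite root groups of odd order at least five, and split groups over infinite fields of characteristic not two. They reduce the problem to rank two, where they invoke a theorem of Horn and Van Maldeghem on finite and on split Moufang polygons. That theorem is announced in \cite[Theorem 5.9]{GHM}. Apart from the projective planes and classical quadrangles treated in \cite{Horn}, we know of no published proof. The introduction of \cite{GHM} leaves open whether the result extends to all Moufang polygons with sufficiently large uniquely $2$-divisible root groups.

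\bigskip
Our first main result gives this extension, with the best possible bound and under a weaker hypothesis. The definitions are recalled in Section \ref{sec:basics}.

\bigskip\noindent{\bf Theorem \ref{thm:A}.}
{\em Let $\theta$ be a quasi-flip of the twin building $\C$ of a $2$-spherical RGD system whose root groups have at least five elements. Assume that the root groups are uniquely $2$-divisible or, more generally, that every chamber lies in a $\theta$-stable twin apartment.

Then every residue $R$ admits direct descent into $R^\theta$, and $R^\theta$ is connected. The flip-flop system $\Ct$ is connected and is the union of the minimal Phan residues. These all have the same type $K$, and $\Ct_K$ is residually connected.}

\bigskip
This covers all isotropic reductive groups, classical groups over arbitrary skew fields, and non-split Kac--Moody groups of $2$-spherical type, in characteristic not two and subject only to the bound on the root groups. It also covers semi-linear flips of split groups in characteristic two. Without stable apartments the minimal Phan residues can have different types (Example \ref{ex:pseudo}). Our second main result shows that for split groups connectedness nevertheless survives.

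\bigskip\noindent{\bf Theorem \ref{thm:B}.}
{\em Let $G$ be a split reductive group or a split Kac--Moody group of $2$-spherical type over any field with at least five elements. Then the flip-flop system of every quasi-flip of $G$ is connected.}

\bigskip
Both theorems fail over $\F_3$ and over $\F_4$ (Examples \ref{ex:4} and \ref{ex:3}). The same methods remove the parity assumption from \cite[Theorem 7.11]{GHM}.

\bigskip\noindent{\bf Theorem \ref{thm:C}.}
{\em Let $(G,\{U_\alpha\},T)$ be a $2$-spherical RGD system with $T$ finite and with finite root groups of order at least five. Then the centralizer $G_\theta$ of every quasi-flip $\theta$ of $G$ is finitely generated.}

\bigskip
One case remains open. We do not prove that $\Ct$ is connected when the building is non-split of characteristic two and some chamber lies in no $\theta$-stable twin apartment. There we obtain connectedness only for the set of chambers whose numerical $\theta$-codistance is at most an explicit constant (Proposition \ref{prop:high}).

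\bigskip
The filtration by $\theta$-codistance and the idea of bypassing its peaks inside residues of rank two come from \cite{Ab}, \cite{DM} and \cite{GHM}. For flips of classical type defined by hermitian forms over commutative fields, higher connectivity is known when the field is infinite or large compared with the rank \cite{DGM}, \cite{KW}. Our local analysis does not use \cite[Theorem 5.9]{GHM}. For infinite polygons we construct galleries with an invariant mean on a unipotent radical (Sections \ref{sec:sets} and \ref{sec:polygons}). For finite polygons we adapt the eigenvalue method that Brouwer \cite{Br} applied to complements of geometric hyperplanes. Section \ref{sec:structure} passes to arbitrary rank, and Section \ref{sec:two} deals with the additional local minima that occur in characteristic two.

\section{Basics}\label{sec:basics}

\subsubsection*{Twin buildings and quasi-flips}

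Our conventions are those of \cite{AB} and \cite{GHM}; numbers of statements in \cite{GHM} refer to the arXiv version. Throughout, $(W,S)$ is a Coxeter system of finite rank with length function $\ell$ in which every order $m_{st}$ is finite. For spherical $I\subseteq S$ we write $w_I$ for the longest element of $W_I$. Except in Examples \ref{ex:4}--\ref{ex:pseudo}, $\C=(\C_+,\C_-,\delta^*)$ is the twin building of an RGD system of type $(W,S)$ \emph{whose root groups have at least five elements}. Chambers and residues are taken in $\C_+$ unless we say otherwise. The $J$-residue and the $s$-panel of a chamber $c$ are $R_J(c)$ and $P_s(c)$. A \emph{polygon} is a residue of type $\{s,t\}$ with $m_{st}\geq 3$.

A \emph{quasi-flip} of $\C$ is an involution $\theta$ that interchanges $\C_+$ and $\C_-$ and preserves adjacency and opposition. It induces an automorphism $\theta$ of $(W,S)$. A quasi-flip of the group $G$ induces one of $\C$, with $\theta(gc)=\theta(g)\theta(c)$; see \cite[Section 3]{GHM}. We fix a quasi-flip and put
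\[
\dt(c)=\delta^*(c,\theta(c)),\qquad \lt(c)=\ell(\dt(c)),\qquad \C_{\leq k}=\{c\mid \lt(c)\leq k\}.
\]
Every value $w$ of $\dt$ satisfies $\theta(w)=w^{-1}$.

For a residue $R$, let $R^\theta$ be the set of chambers at which $\lt|_R$ is minimal. The \emph{flip-flop system} is $\Ct=\C_+^\theta$. The residue $R$ admits \emph{direct descent} if each of its chambers is joined to $R^\theta$ by a gallery in $R$ along which $\lt$ strictly decreases. A \emph{Phan residue} is a residue opposite its image under $\theta$. The chamber system $\Ct_K$ has type set $S\setminus K$, and its chambers are the $K$-residues of $\Ct$. A chamber system of type $I$ is \emph{residually connected} if, for $J\subseteq I$, any pairwise intersecting residues of types $I\setminus\{j\}$, $j\in J$, intersect in a single residue of type $I\setminus J$.

\begin{remark}\label{rem:isolated}
Up to the end of Section \ref{sec:two} we assume that the diagram has no isolated nodes. This loses nothing. In general $\C$ is a product of $\theta$-stable factors, and $\lt$ is the sum of the corresponding functions on the factors. One factor has no isolated nodes, and the others have type $\{s\}$ or $\{s,\theta(s)\}$ with $s$ isolated. In a factor of type $\{s,\theta(s)\}$ with $\theta(s)\ne s$, the function $\lt$ is $2$ on the graph of a bijection between two panels and $0$ elsewhere. So in the small factors every residue $R$ admits direct descent into a connected $R^\theta$. This property passes to products, and so does connectedness of $\Ct$.
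\end{remark}

Under this assumption the root groups are determined by $\C$, so $\theta$ permutes them. A root group $U_\alpha$ acts simply transitively on $P\setminus\alpha$ for each boundary panel $P$ of the twin root $\alpha$. In this way every panel $P$ is a Moufang set with root groups $U_x$, $x\in P$, and projections between parallel panels are isomorphisms of Moufang sets. We write $A_\theta$ for the group of type-preserving automorphisms of $\C$ that commute with $\theta$.

\subsubsection*{The $\theta$-codistance on a panel}

Let $w=\dt(c)$, $s\in S$ and $P=P_s(c)$. As is customary for symmetric varieties, we call $s$ \emph{complex} if $sw\neq w\theta(s)$, \emph{real} if $sw=w\theta(s)>w$, and \emph{imaginary} if $sw=w\theta(s)<w$. The following facts are contained in \cite[Proposition 4.3, Lemmas 4.5 and 4.6]{GHM}. The last one goes back to Springer \cite{Sp}.
\begin{itemize}
\item[(F1)] Adjacent chambers with the same value of $\lt$ have the same value of $\dt$.
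\item[(F2)] If $s$ is complex, then $\dt(P)=\{w,sw\theta(s)\}$ and the lengths of these elements differ by two. The longer one is taken at a single chamber, which equals $\proj_P\theta(x)$ for all $x\in P$.
\item[(F3)] Otherwise $P$ and $\theta(P)$ are parallel, and $\varphi_P=\proj_P\circ\,\theta$ is an automorphism of the Moufang set $P$ with $\varphi_P^2=\id$. We have $\dt(P)\subseteq\{w,sw\}$, and the longer element is taken exactly on $\Fix\varphi_P$.
\item[(F4)] If no $s$ with $sw<w$ is complex, then $w=w_I$ for a $\theta$-stable spherical $I\subseteq S$.
\end{itemize}
The \emph{descent set} $D(c)$ consists of all $s$ such that $P_s(c)$ contains a chamber with smaller $\lt$ than $c$. Thus it consists of the complex $s$ with $sw<w$ and the imaginary $s$ with $\varphi_{P_s(c)}\neq\id$.

\subsubsection*{Stable twin apartments}

We consider the condition
\begin{itemize}
\item[(St)] every chamber lies in a $\theta$-stable twin apartment.
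\end{itemize}
It holds if the root groups are uniquely $2$-divisible, and also for semi-linear flips of split groups \cite[Propositions 6.4, 6.10, 6.12 and 6.14]{GHM}. We also use \cite[Lemma 6.5]{GHM}:
\begin{itemize}
\item[(F5)] If two $\theta$-stable twin apartments meet, then an element of $A_\theta$ maps one to the other and fixes their intersection pointwise.
\end{itemize}

\section{Fixed points in infinite Moufang sets}\label{sec:sets}

\begin{defn}
A subset of a panel is \emph{small} if it has at most two elements or is the fixed point set of an automorphism of order two of the Moufang set.
\end{defn}

We show that small subsets of infinite panels are negligible, and that they are so uniformly when seen from a point outside them. A quadratic Jordan division algebra $J$, with quadratic operators $\sfQ_y$, defines a Moufang set $\mathbb{M}(J)$ on $J\cup\{\infty\}$ \cite{DW}. Its root group at $\infty$ consists of the translations, and its root group at $0$ of the maps $y\mapsto(y^{-1}+a)^{-1}$. We need the following consequence of the classification of Moufang polygons.

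\begin{theorem}[Tits, Weiss]\label{thm:TW}
Let $P$ be a panel of an infinite Moufang polygon. The groups $U_x$ are nilpotent, their centres $Z_x$ are infinite, and one of the following holds.
\begin{enumerate}
\item $P$ is a Suzuki--Tits Moufang set. In this case $Z_x$ has exponent two, and only the identity of the little projective group fixes three points.
\item There is a quadratic Jordan division algebra $J$ such that, for all $x\neq y$, the groups $Z_z$ with $z\in C(x,y):=\{x\}\cup Z_xy$ stabilize $C(x,y)$ and induce $\mathbb{M}(J)$ on it.
\end{enumerate}
\end{theorem}

This is read off from \cite[Chapters 16, 17, 32 and 33]{TW}; the Moufang sets in question are also listed in \cite{DHKV}. An abelian root group is parametrized by an alternative division ring, an involutory set, an indifferent set, a hexagonal system or an anisotropic quadratic space, the last case including the quadrangles of type $F_4$. This parameter set is $J$. Non-abelian root groups occur in pseudo-quadratic quadrangles, where $J$ is the underlying involutory set; in quadrangles of type $E_6$, $E_7$, $E_8$, where $J$ is the ground field; and in octagons, which give case 1.

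For the rest of this section $P$ is an infinite panel and $\infty\in P$. We write $Z=Z_\infty$ and its action additively.

\begin{lemma}\label{lem:cube}
For $u\in Z\setminus\{0\}$ and $d\in Z\setminus\{0,-u\}$ there is a subgroup $K_{u,d}$ of infinite index in $Z$ with the following property. If an automorphism $\varphi$ of $P$ moves $\infty$ and fixes all points of
\[
x+\{0,u\}+\{0,d\}+\{0,e\}
\]
for some $x\neq\infty$ and $e\in Z$, then $e\in K_{u,d}$.
\end{lemma}

\begin{proof}
Let $\tau\in Z$ be the translation by $u$. Then $\tau'=\varphi\tau\varphi^{-1}$ lies in $Z_{\varphi(\infty)}$, and $\tau'(y)=y+u$ for every $y\in x+\{0,d\}+\{0,e\}$. In case 1 of Theorem \ref{thm:TW}, the element $\tau^{-1}\tau'\neq1$ fixes $x$, $x+d$ and $x+e$. So we can take $K_{u,d}=\{0,d\}$.

In case 2, fix an identification of one set $C(\infty,x_0)$ with $J\cup\{\infty\}$. This identifies $Z$ with $J$. The map $\varphi$ stabilizes $C(x,x+u)=C(\infty,x)$. After conjugating $\varphi$ by an element of $U_\infty$, which centralizes $Z$, we may assume $x\in J$ and $\varphi(\infty)=0$. Then $0$ is not fixed, and $y^{-1}-(y+u)^{-1}$ has the same value at all points $y$ above. By Hua's identity its inverse is $y+\sfQ_yu^{-1}$.

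We pass to the isotope of $J$ with unit $u$. There $y+y^2$ is constant on $x+\{0,d\}+\{0,e\}$. With $a\circ b=(a+b)^2-a^2-b^2$ this gives
\[
d+d^2+d\circ x=0,\qquad d\circ e=0 .
\]
Let $L(y)=d\circ y$. If $L=0$, then $d^2=-d$, which forces the excluded value $d=-u$. So no $\varphi$ exists, and we take $K_{u,d}=0$. Otherwise we take $K_{u,d}=\ker L$.

Suppose that this kernel has finite index. Then $L(J)$ is finite and non-zero, so $J$ has prime characteristic $p$. For $k\in\ker L$ the Jordan identity
\[
L\sfQ_k+\sfQ_kL=\sfQ_{k+k\circ d}-\sfQ_k-\sfQ_{k\circ d}
\]
shows that $\sfQ_k$ preserves $L(J)$. Take $0\neq a\in L(J)$. Then $k\mapsto\sfQ_ka$ is a quadratic map from the infinite $\F_p$-space $\ker L$ to a finite one. By the Chevalley--Warning theorem it vanishes at some $k\neq0$. This contradicts the invertibility of $\sfQ_k$.
\end{proof}

By a \emph{mean} on a group we understand a finitely additive probability measure on all subsets that is invariant under right translations. Every solvable group has one. The next proof is the standard recurrence argument that finds Hilbert cubes in sets of positive density.

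\begin{lemma}\label{lem:null}
Let $V$ be a group containing $U_\infty$, let $\mu$ be a mean on $V$, and let $x\in P\setminus\{\infty\}$. Let $B\subseteq V$ be such that, for every $g\in V$, the set $\{ax\mid a\in U_\infty,\ ga\in B\}$ lies in a small set not containing $\infty$. Then $\mu(B)=0$.
\end{lemma}

\begin{proof}
If $\mu(B')>0$ and $z_1,z_2,\ldots\in Z$, then two of the sets $B'z_i^{-1}$ meet in a set of positive measure. Hence $\mu(B'\cap B'z^{-1})>0$ for some difference $z=z_i-z_j$ with $i\neq j$.

Suppose $\mu(B)>0$ and apply this three times, each time to the intersection just obtained. With suitable sequences we find first $u\neq0$, then $d\notin\{0,\pm u\}$, and then $e\notin K_{u,d}$, such that for some $g$ the set $B$ contains $gz$ for all $z\in\{0,u\}+\{0,d\}+\{0,e\}$. So a small set avoiding $\infty$ contains $x+\{0,u\}+\{0,d\}+\{0,e\}$. This set has at least three points, and we have a contradiction to Lemma \ref{lem:cube}.
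\end{proof}

\begin{cor}\label{cor:null}
Let $F\subseteq P$ be small and $x\neq\infty$. Then $\{a\in U_\infty\mid ax\in F\}$ has measure zero for every mean on $U_\infty$. In particular, $P$ is not the union of two small sets.
\end{cor}

\begin{proof}
This is clear for finite $F$, and it follows from Lemma \ref{lem:null} if $\infty\notin F$. So let $F=\Fix\varphi$ contain $\infty$ and a second point $y$. The set in question is then a right coset of $H=C_{U_\infty}(\varphi)$, and it suffices to show that $H$ has infinite index.

Otherwise $P$ is covered by $F$ and finitely many translates $aF$ with $a\in U_\infty\setminus H$. None of these translates contains $y$. Applying the case already proved with $y$ in place of $\infty$, we see that $\{b\in U_y\mid b\infty\in F\}$ has measure one for a mean on $U_y$. This set is the subgroup $C_{U_y}(\varphi)$, so it is all of $U_y$. Hence $\varphi=\id$, a contradiction.
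\end{proof}

\section{Ample sets in residues of rank two}\label{sec:polygons}

\begin{defn}
A set $Y$ of chambers of a residue $R$ is \emph{ample} in $R$ if $P\setminus Y$ is small for every panel $P$ of $R$ that meets $Y$.

Let $R$ have type $\{s,t\}$. A set $Y$ is \emph{linked} in $R$ if the following holds, and also holds with $s$ and $t$ interchanged: whenever $c,c'\in R$ are $t$-adjacent and both $P_s(c)$ and $P_s(c')$ meet $Y$, these two panels meet the same connected component of $Y\cap R$.
\end{defn}

By (F2) and (F3) each set $\C_{\leq k}$ is ample in $\C_+$.

\subsubsection*{Finite polygons}

Let $R$ be a finite polygon of type $\{s,t\}$, with $m=m_{st}$ and with panels of sizes $q_s+1$ and $q_t+1$. Up to order, $(q_s,q_t)$ is $(q,q)$ for $m=3$; it is $(q,q)$, $(q,q^2)$ or $(q^2,q^3)$ for $m=4$; it is $(q,q)$ or $(q,q^3)$ for $m=6$; and it is $(q,q^2)$ with $q$ an odd power of two for $m=8$ \cite[Chapter 34]{TW}. We call $R$ \emph{odd} or \emph{even} according to the parity of the prime power $q$.

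Each panel is a projective line, a hermitian unital or a Suzuki--Tits ovoid. An automorphism of order two of the projective line over $\F_r$ fixes at most two points, or $\sqrt r+1$ points if it is not linear. On a unital with $r^3+1$ points it fixes at most $r+1$ points, and on a Suzuki--Tits ovoid it fixes one point.

Define $\lambda\geq 0$ by
\[
\lambda^2=\frac{q_s+q_t+2\sqrt{q_sq_t}\cos(2\pi/m)}{(q_s+1)(q_t+1)}.
\]
This is the normalized second eigenvalue of the incidence graph \cite{FH}. Thus $\langle f,g\rangle\leq\lambda\|f\|\|g\|$ for real functions on $R$ such that $f$ is constant on $s$-panels and has sum zero, and $g$ is constant on $t$-panels.

\begin{lemma}\label{lem:spectral}
Let $Y_1,Y_2\subseteq R$ be non-empty sets such that no panel meets both. Assume that every panel meeting $Y_i$ has at most a proportion $\varepsilon<1$ of its chambers outside $Y_i$. Then $1-2\varepsilon\leq\lambda$. If no chamber has one panel meeting $Y_1$ and the other meeting $Y_2$, then $1-\varepsilon\leq\lambda$.
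\end{lemma}

\begin{proof}
Let $A_i$ and $B_i$ be the unions of the $s$-panels and of the $t$-panels that meet $Y_i$. They have at most $|Y_i|/(1-\varepsilon)$ elements each. Choose $(x_1,x_2)\neq(0,0)$ such that $f=x_11_{A_1}+x_21_{A_2}$ has sum zero. Put $g=x_11_{B_1}+x_21_{B_2}$ and $N=x_1^2|Y_1|+x_2^2|Y_2|$. Then
\[
N-|x_1x_2|\bigl(|A_1\cap B_2|+|A_2\cap B_1|\bigr)\leq\langle f,g\rangle\leq\frac{\lambda N}{1-\varepsilon}.
\]
This proves the second claim. In general $A_1\cap B_2$ lies in both $A_1\setminus Y_1$ and $B_2\setminus Y_2$, so it has at most $\frac{\varepsilon}{1-\varepsilon}\sqrt{|Y_1||Y_2|}$ elements. The same holds for $A_2\cap B_1$. The left-hand side is therefore at least $N\bigl(1-\frac{\varepsilon}{1-\varepsilon}\bigr)$.
\end{proof}

\begin{cor}\label{cor:finite}
Let $Y$ be ample in the finite polygon $R$.
\begin{enumerate}
\item If $R$ is even, then $Y$ is connected or empty.
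\item Let $R$ be odd and let $Y_1$, $Y_2$ be distinct components of $Y$. Then some chamber has one panel meeting $Y_1$ and the other meeting $Y_2$. Moreover, some panel meeting $Y_1\cup Y_2$ has at least two chambers outside $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $r=\min(q_s,q_t)$. For $m\leq6$ we have $\lambda\leq\sqrt{3r}/(r+1)$, because the expression for $\lambda^2$ with $m=6$ decreases in both variables. For $m=8$ we have $r\geq8$ and $\lambda<1/2$. The facts above give the following bounds, where $\varepsilon$ bounds the proportion of a panel occupied by a small set.
\[
\begin{array}{l|c|c|c}
 & r & \varepsilon & \text{upper bound for }\lambda\\ \hline
\text{even, no panel of size }17 & \geq8 & 2/9 & \sqrt{24}/9<1-2\varepsilon\\
\text{even, a panel of size }17 & 16 & 5/17 & \sqrt{48}/17<1-2\varepsilon\\
\text{odd, no panel of size }10 & \geq5 & 1/3 & \sqrt{15}/6<1-\varepsilon\\
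\text{odd, a panel of size }10 & 9 & 2/5 & \sqrt{27}/10<1-\varepsilon
\end{array}
\]
Lemma \ref{lem:spectral} now gives all claims but the last. If the last claim failed, the lemma would apply with $\varepsilon=1/6$, whereas $\lambda\leq\sqrt{15}/6<2/3$.
\end{proof}

\subsubsection*{Arbitrary residues of rank two}

\begin{prop}\label{prop:linked}
Let $R$ be a residue of rank two that is not an odd finite polygon. Then every ample subset $Y$ of $R$ is linked in $R$.
\end{prop}

\begin{proof}
Let $R$ have type $\{s,t\}$, put $m=m_{st}$, and let $c,c'$ be as in the definition. For even finite polygons use Corollary \ref{cor:finite}. If $m=2$, identify $P_s(c)$ with $P_s(c')$ by projection. Two small sets do not cover a panel, by Corollary \ref{cor:null} or by the table above. So some $t$-panel meets both panels in chambers of $Y$.

Now let $R$ be an infinite polygon. Put $P=P_t(c)$ and choose a panel $P^*$ opposite $P$ in $R$. Let $V$ be the unipotent radical of the stabilizer of $P$ in the little projective group of $R$. It is solvable and fixes every chamber of $P$. Choose a mean $\mu$ on $V$, and let $c=x_0,x_1,\ldots,x_{m-1}$ be the minimal gallery from $c$ to $P^*$. Put
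\[
B_1=\{g\in V\mid gx_1\notin Y\},\qquad B_i=\{g\in V\mid gx_{i-1}\in Y,\ gx_i\notin Y\}\quad(2\leq i\leq m-1).
\]
The group $V$ induces the root group $U_c$ on $P_s(c)$. Since $P_s(c)\setminus Y$ is small, Corollary \ref{cor:null} applied to the image of $\mu$ gives $\mu(B_1)=0$.

Let $i\geq2$, and let $P_i$ be the panel containing $x_{i-1}$ and $x_i$. In an apartment containing the gallery, take the root that contains $x_{i-1}$ but not $x_i$. Its root group $U$ lies in $V$ and acts on $P_i$ as the root group at $x_{i-1}$. For $g\in V$ consider the set $\{ax_i\mid a\in U,\ ga\in B_i\}$. It is empty if $gx_{i-1}\notin Y$. Otherwise it equals $g^{-1}(gP_i\setminus Y)$, which is small and does not contain $x_{i-1}$. Hence $\mu(B_i)=0$ by Lemma \ref{lem:null}.

So for almost all $g$ the gallery $gx_1,\ldots,gx_{m-1}$ lies in $Y$, and it joins $P_s(c)$ to $gP^*$. The same holds for $c'$, with the same $V$, $\mu$ and $P^*$. Any $g$ that works for both proves the claim.
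\end{proof}

\section{Descent sets and the structure of flip-flop systems}\label{sec:structure}

We first examine how $D(c)$ varies along a panel.

\begin{lemma}\label{lem:commute}
Let $w=\dt(c)$, let $s$ be imaginary, and let $r\in S\setminus\{s\}$.
\begin{enumerate}
\item If $r$ is real, then $m_{rs}=2$.
\item Suppose that $r$ is not complex and $m_{rs}=2$. If $c'\in P_r(c)$ satisfies $\dt(c')=w$, then $s\in D(c)$ if and only if $s\in D(c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the geometric representation of $W$, the hypothesis of the first claim says that $w\alpha_{\theta(r)}=\alpha_r$ and $w\alpha_{\theta(s)}=-\alpha_s$. Since $w$ and $\theta$ preserve the bilinear form, $(\alpha_r,\alpha_s)=-(\alpha_r,\alpha_s)$.

For the second claim, let $x\in P_s(c)$ satisfy $\dt(x)=sw$, and let $x'$ be the chamber in $P_r(x)\cap P_s(c')$. By (F3), applied to both panels, $\dt(x')$ lies in $\{sw,rsw\}\cap\{w,sw\}=\{sw\}$. The converse follows by symmetry.
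\end{proof}

\begin{lemma}\label{lem:constant}
Assume {\rm(St)}. If $s\notin D(c)$ and $c'\in P_s(c)$ satisfies $\lt(c')=\lt(c)$, then $D(c')=D(c)$.
\end{lemma}

\begin{proof}
Put $P=P_s(c)$. By (F1) both chambers have the same $\theta$-codistance. If $s$ is real, the claim follows from Lemma \ref{lem:commute}, because the descent sets can differ only in imaginary elements. In the other cases we find $g\in A_\theta$ with $gc=c'$. Let $\Sigma\ni c$ and $\Sigma'\ni c'$ be $\theta$-stable twin apartments.

Let $s$ be complex. The chamber $d=\proj_P\theta(c)=\proj_P\theta(c')$ differs from $c$ and $c'$, and it lies in $\Sigma\cap\Sigma'$ by convexity. By (F5) some $g\in A_\theta$ fixes $d$ and maps $\Sigma$ to $\Sigma'$. It maps $c$ to $c'$.

Let $s$ be imaginary, so that $\varphi_P=\id$. Let $\alpha$ be one of the two twin roots of $\Sigma$ with boundary panel $P$, and let $P\cap\alpha=\{x\}$. Then $\theta(P)$ is also a boundary panel of $\alpha$, and $\theta(x)=\proj_{\theta(P)}x$ lies in $\alpha$ by convexity. Hence $\theta(\alpha)=\alpha$. For $a\in U_\alpha$, the element $\theta a\theta\in U_\alpha$ acts on $P$ as $\varphi_Pa\varphi_P=a$, so it equals $a$. Thus $A_\theta$ contains $\langle U_\alpha,U_{-\alpha}\rangle$, which is transitive on $P$.
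\end{proof}

\begin{prop}\label{prop:local}
For every quasi-flip, each set $\C_{\leq k}$ is linked in every residue $R$ of rank two.
\end{prop}

\begin{proof}
By Proposition \ref{prop:linked} we may assume that $R$ is an odd finite polygon, of type $\{s,t\}$. The components of the diagram with finite root groups of odd order define a $\theta$-stable direct factor of $\C$, and this factor satisfies (St). Since $\lt$ is additive, we may assume (St).

Let $M=\{c\in R\mid s,t\notin D(c)\}$. Every chamber of $R$ is joined to $M$ by a gallery along which $\lt$ decreases. So it suffices to prove that $M$ is connected, for then $\C_{\leq k}\cap R$ is connected or empty. By Lemma \ref{lem:constant}, a panel of $R$ that meets $M$ does so exactly in its chambers of minimal $\lt$. Hence $M$ is ample in $R$, and $\dt$ and $D$ are constant on its components.

Suppose that $M_1\neq M_2$ are components. By Corollary \ref{cor:finite} we may assume that there is a chamber $c$ such that $P_s(c)$ meets $M_1$ and $P_t(c)$ meets $M_2$. Then $s,t\in D(c)$. Put $w=\dt(c)$, and let $w'\in\{sw,sw\theta(s)\}$ be the value of $\dt$ on $M_1$. We have $sw'>w'$. Since $w$ has a reduced expression beginning with $sts$, we also have $stsw<tsw<sw$.

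We claim that $tw'<w'$. This is clear if $w'=sw$. Otherwise $w'\theta(s)=sw>w'$. If $tw'>w'$, the exchange condition then gives $w'=tsw$, and hence $sw'<w'$, which is false.

As $t\notin D$ on $M_1$, it follows that $t$ is imaginary there and that every $t$-panel meeting $M_1$ is contained in $M_1$. By Lemma \ref{lem:commute}, $s$ is not real on $M_1$, so it is complex. Hence every $s$-panel meeting $M_1$ has just one chamber outside $M$. The same holds for $M_2$ with $s$ and $t$ interchanged. This contradicts Corollary \ref{cor:finite}.
\end{proof}

The passage to higher rank is a variant of the bypass arguments in \cite{DM} and \cite[Section 5]{GHM}.

\begin{lemma}\label{lem:bypass}
Let $R$ be a residue of type $J$, and let $Y,X\subseteq R$ be disjoint sets such that $Y$ is linked in all rank two residues of $R$. For $c\in R$ put $E(c)=\{s\in J\mid P_s(c)\cap Y\neq\emptyset\}$. Assume that $E(c)\cap E(c')\neq\emptyset$ whenever $c,c'\in X$ lie in a common panel that misses $Y$ and $E(c)\neq\emptyset$. Then chambers of $Y$ that are joined in $Y\cup X$ are joined in $Y$.
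\end{lemma}

\begin{proof}
Let $s,t\in E(c)$ be distinct. Apply linkedness to $c$ and a chamber of $P_t(c)\cap Y$. This shows that $P_s(c)$ and $P_t(c)$ meet the same component of $Y$. So each $c$ with $E(c)\neq\emptyset$ determines a component $\psi(c)$.

Let $c,c'\in Y\cup X$ be adjacent, with $E(c)\neq\emptyset$. If their common panel meets $Y$, then $\psi(c')=\psi(c)$. Otherwise there is some $s\in E(c)\cap E(c')$, and linkedness gives $\psi(c')=\psi(c)$ again. So $\psi$ is defined and constant along every gallery in $Y\cup X$ that starts in $Y$.
\end{proof}

\begin{prop}\label{prop:descent}
Assume {\rm(St)}. Then every residue $R$ admits direct descent into $R^\theta$, and every non-empty set $\C_{\leq k}\cap R$ is connected.
\end{prop}

\begin{proof}
Let $J$ be the type of $R$. By Lemma \ref{lem:constant} and Proposition \ref{prop:local}, Lemma \ref{lem:bypass} applies to $Y=\C_{\leq k-1}\cap R$ and $X=\{c\in R\mid\lt(c)=k\}$. Every gallery lies in some $\C_{\leq k}$, so connectedness follows by descending induction on $k$.

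Let $c\in R$ satisfy $D(c)\cap J=\emptyset$, and put $k=\lt(c)$. By Lemma \ref{lem:constant}, the functions $\lt$ and $D$ are constant along every gallery in $\C_{\leq k}\cap R$ starting at $c$. By connectedness, $c\in R^\theta$. This gives direct descent.
\end{proof}

\begin{prop}\label{prop:high}
Let $k_0$ be the maximum of $\ell(w_I)$ over all spherical $I\subseteq S$. For every quasi-flip and every $k\geq k_0$, the set $\C_{\leq k}$ is non-empty and connected.
\end{prop}

\begin{proof}
By (F4), a chamber with $\lt>k_0$ has a complex descent. By (F1) it shares this descent with every adjacent chamber having the same $\lt$. Now apply Lemma \ref{lem:bypass} and descending induction as before.
\end{proof}

For the next statement compare \cite[Propositions 5.8 and 5.11]{GHM}. We include a proof that also covers residues whose type is not $\theta$-stable.

\begin{prop}\label{prop:geometric}
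Suppose that every residue $R$ admits direct descent into a connected $R^\theta$. Then the minimal Phan residues all have the same type $K$, their union is $\Ct$, and $\Ct_K$ is residually connected. Isolated nodes are allowed here.
\end{prop}

\begin{proof}
By (F1) and (F4), $\dt$ has a constant value $w_K$ on $\Ct$, with $K$ spherical and $\theta$-stable. For $c\in\Ct$ the residue $R_K(c)$ is a Phan residue. On it $\dt$ takes values in $W_K$, so it is constant by minimality of $\lt(c)$. Hence $R_K(c)$ is a minimal Phan residue contained in $\Ct$. Conversely, on a minimal Phan residue of type $I$ the function $\dt$ is constant with value $w_I$ \cite[Proposition 4.9]{GHM}. Its chambers therefore have no descents. So they lie in $\Ct$, and $I=K$.

Let $J\subseteq S\setminus K$, and let $R_j$, $j\in J$, be pairwise intersecting residues of $\Ct$ of types $S\setminus\{j\}$. By hypothesis $R_j=\bar R_j\cap\Ct$ for a residue $\bar R_j$ of $\C_+$ of the same type. Since buildings are flag complexes, $R=\bigcap_j\bar R_j$ is a residue of type $L=S\setminus J$. It suffices to show that a chamber $c\in R^\theta$ lies in $\Ct$, for then $\bigcap_j R_j=R^\theta$ is non-empty and connected.

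Put $w=\dt(c)$. Comparing $c$ with a chamber of $R_i\cap R_j$ gives
\[
w\in W_{S\setminus\{i\}}\,w_K\,W_{S\setminus\{\theta(j)\}}=W_{S\setminus\{i\}}W_{S\setminus\{\theta(j)\}}\qquad(i,j\in J).
\]
The Coxeter complex is also a flag complex, so $w\in W_LW_{\theta(L)}$.

Let $I=\{s\in L\mid sw<w\}$ and $x=w_Iw$. Since $D(c)\cap L=\emptyset$, each $s\in I$ is imaginary, that is, $w^{-1}\alpha_s=-\alpha_{\theta(s)}$. This implies $\theta(x)=x^{-1}$, and $x^{-1}\alpha_s>0$ for $s\in I$. For $s\in L\setminus I$, the root $w^{-1}\alpha_s$ is positive and lies outside the span of the $\alpha_{\theta(i)}$, $i\in I$. The root $x^{-1}\alpha_s$ differs from it by an element of that span, so it is positive too. Thus $x$ has no left descent in $L$ and, applying $\theta$, no right descent in $\theta(L)$. So $x$ is the shortest element of $W_LwW_{\theta(L)}$, which is $1$.

Hence $w=w_I$ and $D(c)\subseteq I\subseteq L$. Therefore $D(c)=\emptyset$, and $c\in\Ct$ by direct descent.
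\end{proof}

\section{Split groups in characteristic two}\label{sec:two}

In this section $\C$ is the twin building of a split Kac--Moody group over a field $\F$ of characteristic two with $|\F|\geq8$. Split reductive groups correspond to finite type. By Proposition \ref{prop:linked}, every ample set is linked in every residue of rank two. Lemma \ref{lem:constant} can fail here, and $\lt$ can have local minima that are not global.

Fix $k$, put $Y=\C_{\leq k-1}$, and let $\Pi$ be a connected component of $\{c\mid\lt(c)=k\}$. By (F1), $\dt$ has a constant value $w$ on $\Pi$.

\begin{prop}\label{prop:two}
Chambers of $Y$ that are joined in $Y\cup\Pi$ are joined in $Y$.
\end{prop}

If some $s$ lies in $D(c)$ for all $c\in\Pi$, this follows from Lemma \ref{lem:bypass}. \emph{From now on we assume that there is no such $s$.} By (F4) we then have $w=w_I$, and every element of $I$ is imaginary. Every $t\notin I$ satisfies $tw>w$.

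Let $c\in\Pi$ and $Q=R_I(c)$, and let $\Sigma$ be a twin apartment containing $c$ and $\theta(c)$. We identify the twin roots of $\Sigma$ with the real roots, the positive ones being those that contain $c$. The twin roots containing both $c$ and $\theta(c)$ form the positive system $\Phi_I^+$ of type $I$. The group $U_I$ generated by their root groups is normalized by $\theta$, and it acts simply transitively on the twin apartments containing $c$ and $\theta(c)$. So there is a unique decomposition
\[
\theta=u\theta_0,\qquad u\in U_I,\qquad\theta_0(\Sigma)=\Sigma .
\]
The element $\theta_0^2$ lies in $U_I$ and stabilizes $\Sigma$, so $\theta_0^2=1$. Moreover $\theta_0(\alpha_r)=-w\alpha_{\theta(r)}$ for all $r\in S$.

\begin{lemma}\label{lem:Q}
The map $\proj_Q\circ\,\theta_0$ is the identity on $Q$. Hence $Q\cap\Pi$ is the set of chambers of $Q$ fixed by $u$, and $Q\cap Y$ is its complement. If $u\neq1$, then $Q\cap Y$ is connected and contains every chamber opposite $c$ in $Q$.
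\end{lemma}

\begin{proof}
Let $s\in I$ and $c'\in\Pi$. The group $G^\dagger$ generated by all root groups is normalized by $\theta$, and it contains an element $g$ mapping $(c,\theta(c))$ to $(c',\theta(c'))$. Then $g^{-1}\theta g=b\theta$, where $b\in G^\dagger$ fixes $c$ and $\theta(c)$. So $\varphi_{P_s(c')}$ is conjugate to $b\varphi_{P_s(c)}$, and $b$ acts on $P_s(c)$ as an element of $\mathrm{PGL}_2(\F)$. If $\varphi_{P_s(c)}$ were not in $\mathrm{PGL}_2(\F)$, then $s$ would be a descent of every $c'\in\Pi$, contrary to assumption.

Therefore $\proj_{P_s(c)}\circ\,\theta_0$ is an element of $\mathrm{PGL}_2(\F)$ with square one and with two fixed points. In characteristic two it is trivial. As in the proof of Lemma \ref{lem:constant}, $\theta_0$ centralizes $U_{\pm\alpha_s}$ for all $s\in I$. These groups generate a group that is transitive on $Q$, which proves the first claim. Consequently $\lt(x)=k-\ell(\delta(x,ux))$ for $x\in Q$. The fixed set of $u$ is convex, hence connected, and the second claim follows.

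Let $u\neq1$. Then $u$ fixes no chamber opposite $c$, because $U_I$ acts freely on these chambers. They form a connected set. This is well known, and it follows from Lemma \ref{lem:bypass} applied to the ample sets $\{x\in Q\mid\ell(\delta(c,x))\geq j\}$. Finally, extend a minimal gallery from $c$ to $y\in Q\cap Y$ until it reaches a chamber opposite $c$. By convexity, no chamber after $y$ is fixed by $u$.
\end{proof}

Now let $t\notin I$ be complex, and put $\beta=-\alpha_t$ and $\beta'=\theta_0(\beta)=w\alpha_{\theta(t)}$. The chambers of $P_t(c)\cap\Pi$ are the chambers $xc$ with $x\in U_\beta$. For such $x$ put
\[
x'=\theta_0x\theta_0\in U_{\beta'},\qquad g_x=xx',\qquad z_t(x)=x'^{-1}x^{-1}x'x .
\]
Since $\beta'$ is positive, $g_xc=xc$. No combination $i\gamma-j\alpha_t$ with $\gamma\in\Phi_I^+$ and $i,j>0$ is a root, so $U_\beta$ centralizes $U_I$. Conjugating by $\theta_0$, we see that $U_{\beta'}$ does too. Hence
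\begin{equation}\label{eq:move}
g_x^{-1}\theta g_x=u\,z_t(x)\,\theta_0 .
\end{equation}

\begin{lemma}\label{lem:commutator}
One of the following holds, and which one depends only on $I$ and $t$.
\begin{enumerate}
\item $z_t(x)=1$ for all $x$. In this case every chamber of $P_t(c)\cap\Pi$ is an $A_\theta$-image of $c$.
\item There is an isolated node $s$ of $I$, depending only on $I$ and $t$, such that $1\neq z_t(x)\in U_{\alpha_s}$ for all $x\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots crossed by a minimal gallery of $\Sigma$ from $tc$ to $w\theta(t)c$ form the set $\{\beta,\beta'\}\cup\Phi_I^+$. So $\{\beta,\beta'\}$ is prenilpotent, and every real root $i\beta+j\beta'$ with $i,j\geq1$ lies in $\Phi_I^+$. Such a root can exist only if $\theta(t)=t$ and $i=j$, and then $i=j=1$ because real roots are primitive.

By the commutator formula \cite{Ti}, either $[U_\beta,U_{\beta'}]=1$, or $\gamma=\beta+\beta'\in\Phi_I^+$ and
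\[
[x_\beta(a),x_{\beta'}(b)]=x_\gamma(ab).
\]
The second case occurs exactly when the structure constant $N$ in $[e_\beta,e_{\beta'}]=Ne_\gamma$ is odd. It remains to show that $\gamma$ is then the simple root of an isolated node of $I$.

From $\gamma=w_I\alpha_t-\alpha_t$ we get $w_I\gamma=-\gamma$, and so $2=\langle\gamma,\gamma^\vee\rangle=-2\langle\alpha_t,\gamma^\vee\rangle$. Thus $\langle\alpha_t,\gamma^\vee\rangle=-1$. Since $e_{-\gamma}$ annihilates $e_{\alpha_t}$, this gives $e_{\beta'}=\pm[e_\gamma,e_{\alpha_t}]$. Since $e_{-\alpha_t}$ annihilates $e_\gamma$, we obtain $N=\pm\langle\gamma,\alpha_t^\vee\rangle$.

For $s\in I$ we have $w_Isw_I=\theta(s)$, and therefore
\[
\langle\gamma,\alpha_s^\vee\rangle=-\langle\alpha_t,\alpha_{\theta(s)}^\vee\rangle-\langle\alpha_t,\alpha_s^\vee\rangle\geq0 .
\]
So $\gamma$ is dominant, and its support is a whole component $I_1$ of $I$. The equation $\langle\alpha_t,\gamma^\vee\rangle=-1$ now shows that $t$ has exactly one neighbour $s$ in $I_1$, that $\langle\alpha_t,\alpha_s^\vee\rangle=-1$, and that $\alpha_s^\vee$ has coefficient one in $\gamma^\vee$. By uniqueness $\theta(s)=s$, so $\langle\gamma,\alpha_s^\vee\rangle=2$.

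If $\gamma\neq\alpha_s$, the squared length of $\gamma$ is twice that of $\alpha_s$. Then $\alpha_s$ has coefficient two in $\gamma$, and $N=\pm2\langle\alpha_s,\alpha_t^\vee\rangle$ is even. Hence $\gamma=\alpha_s$ and $I_1=\{s\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
\emph{First case: some complex $t$ satisfies the second alternative of Lemma \ref{lem:commutator}.} Let $s$ be as in the lemma, and put $\Pi_s=\{c\in\Pi\mid s\in D(c)\}$ and $Y'=Y\cup\Pi_s$. By Lemma \ref{lem:Q}, a chamber $c\in\Pi$ lies in $\Pi_s$ if and only if $u$ acts non-trivially on $P_s(c)$.

Let $P$ be an $r$-panel that meets $\Pi$. If $r$ is not complex, then $P\cap\Pi$ is contained in $\Pi_s$ or disjoint from it. This is clear for $r=s$, and otherwise it follows from Lemma \ref{lem:commute}. If $r$ is complex, apply \eqref{eq:move} at a chamber of $P\cap\Pi$ outside $\Pi_s$, provided there is one. It shows that either $P$ misses $\Pi_s$, or at most one chamber of $P\cap\Pi$ lies outside $\Pi_s$. For $r=t$ the latter always holds.

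Together with (F2) and (F3), this shows that $Y'$ is ample. It also shows that the $t$-panel of every chamber of $\Pi\setminus\Pi_s$ meets $Y'$. Apply Lemma \ref{lem:bypass} first to the pair $(Y',\Pi\setminus\Pi_s)$ and then to the pair $(Y,\Pi_s)$.

\medskip
\emph{Second case: every complex $t\notin I$ satisfies the first alternative.} Let $c,c'\in\Pi$ be $t$-adjacent with $t\notin I$, and put $Q=R_I(c)$ and $Q'=R_I(c')$. If $t$ is complex, then $Q'$ is an $A_\theta$-image of $Q$. If $t$ is real, then it commutes with $I$ by Lemma \ref{lem:commute}, and $\theta(t)=t$. So $R_{I\cup\{t\}}(c)=Q\times P_t(c)$ is a Phan residue on which $\lt$ is a sum of functions on the two factors. Hence $t$-adjacent chambers of $Q$ and $Q'$ have the same $\lt$.

In both situations $Q$ meets $Y$ if and only if $Q'$ does. If no $R_I(c)$ with $c\in\Pi$ meets $Y$, then no chamber of $Y$ is adjacent to $\Pi$ and there is nothing to prove. So we may assume that all of them meet $Y$. By Lemma \ref{lem:Q}, the set $R_I(c)\cap Y$ lies in a single component $\psi(c)$ of $Y$. We must show that $\psi$ is constant on $\Pi$. By what we have just seen, it suffices to prove $\psi(c)=\psi(c')$ when $t$ is complex.

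For $v\in W_I$ let $\Omega_v$ be the set of chambers $x$ such that every chamber at Weyl distance $v$ from $x$ lies in $Y$. This set is $A_\theta$-invariant, and $\Pi\subseteq\Omega_{w_I}$ by Lemma \ref{lem:Q}. We prove $\psi(c)=\psi(c')$ for $c\in\Omega_v$ by induction on $\ell(v)$. The case $v=1$ does not occur, so write $v=sv'$ with $\ell(v')<\ell(v)$.

If $s\in D(c)$, then also $s\in D(c')$, and we are done because $Y$ is linked in $R=R_{\{s,t\}}(c)$. Otherwise $P_s(c)\subseteq\Pi$ and $P_s(c)\setminus\{c\}\subseteq\Omega_{v'}$. Let $X$ be the set of chambers in $R\cap\Pi\cap\Omega_{v'}$ whose $s$-panel is an $A_\theta$-image of $P_s(c)$. An $s$-panel that meets $X$ has at most one chamber outside $X$. So does a $t$-panel, by Lemma \ref{lem:commutator}. Hence $X$ is ample in $R$, and it meets both $P_s(c)$ and $P_s(c')$.

By Proposition \ref{prop:linked}, a gallery in $X$ joins these two panels. Its $s$-steps do not change the $I$-residue, and its $t$-steps preserve $\psi$ by induction. Therefore $\psi(c)=\psi(c')$.
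\end{proof}

\section{Applications}

From now on the diagram may have isolated nodes.

\subsection{Flip-flop systems and geometries}

\begin{theorem}\label{thm:A}
Let $\theta$ be a quasi-flip of the twin building $\C$ of a $2$-spherical RGD system whose root groups have at least five elements. Assume that the root groups are uniquely $2$-divisible or, more generally, that {\rm(St)} holds.

Then every residue $R$ admits direct descent into $R^\theta$, and $R^\theta$ is connected. The flip-flop system $\Ct$ is connected and is the union of the minimal Phan residues. These all have the same type $K$, and $\Ct_K$ is residually connected.
\end{theorem}

\begin{proof}
Proposition \ref{prop:descent} and Remark \ref{rem:isolated} give the first assertion. Proposition \ref{prop:geometric} gives the rest.
\end{proof}

If some chamber is opposite its image, then $K=\emptyset$ and $\Ct$ itself is residually connected. The next statement removes the splitness assumption from \cite[Corollary 7.10]{GHM}.

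\begin{cor}
Let $G$ be a connected isotropic reductive group over an infinite field $\F$ of characteristic not two, and let $\theta$ be an abstract involution of $G(\F)$. Then all minimal $\theta$-split parabolic $\F$-subgroups have the same type.
\end{cor}

\begin{proof}
The root groups are uniquely $2$-divisible and $\theta$ is a quasi-flip \cite[Remarks 3.8 and 6.9]{GHM}. The subgroups in question are the stabilizers of the minimal Phan residues.
\end{proof}

\subsection{Split groups over arbitrary fields}

\begin{theorem}\label{thm:B}
Let $G$ be a split reductive group or a split Kac--Moody group of $2$-spherical type over any field with at least five elements. Then the flip-flop system of every quasi-flip of $G$ is connected.
\end{theorem}

\begin{proof}
In characteristic not two this is part of Theorem \ref{thm:A}. In characteristic two we may discard isolated nodes by Remark \ref{rem:isolated}. Consider a gallery in $\C_{\leq k}$ with both ends in $\C_{\leq k-1}$. By Proposition \ref{prop:two}, each maximal segment on which $\lt=k$ can be bypassed in $\C_{\leq k-1}$. Descending induction on $k$ shows that $\Ct$ is connected.
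\end{proof}

The following examples show that the bound five cannot be lowered in Theorems \ref{thm:A} and \ref{thm:B}, and that (St) cannot be omitted from Theorem \ref{thm:A}. We view involutions of spherical buildings as quasi-flips, as in \cite[Remark 3.6]{GHM}.

\begin{example}\label{ex:4}
A unitary polarity of the projective plane over $\F_4$ is a semi-linear flip, so it satisfies (St). There are twelve non-isotropic points. Each non-degenerate line contains exactly two of them, and these two are orthogonal. Hence $\Ct$ consists of four disjoint self-polar triangles.
\end{example}

\begin{example}\label{ex:3}
Let $E=\F_3^2$, and consider the symplectic quadrangle of $E\oplus E^*$ with the involution $\theta(v,f)=(v,-f)$. The lines opposite their images are the graphs of the non-degenerate symmetric forms $b$ on $E$. The point of $b$ lying over $v\in E$ is opposite its image if and only if $b(v,v)\neq0$. Such a point lies on exactly one other line of this kind, obtained by changing the sign of $b$ on $v^\perp$.

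This operation turns an anisotropic form $b$ into an isotropic one. The isotropic form has only two admissible points, and its second point leads to $-b$. There are six anisotropic forms, so $\Ct$ has three components.
\end{example}

\begin{example}\label{ex:pseudo}
Over a field of characteristic two, consider the polarity defined by $x_1y_1+x_2y_2+x_3y_3$. The coordinate flags are Phan residues of type $\emptyset$. The line $x_1+x_2+x_3=0$ is non-degenerate and all its points are isotropic, so it is a minimal Phan residue of rank one. Thus the minimal Phan residues have different types, and direct descent fails.
\end{example}

\subsection{Finite generation in all characteristics}

The finiteness of $T$ assumed below is also used in the proof of \cite[Theorem 7.11]{GHM}.

\begin{theorem}\label{thm:C}
Let $(G,\{U_\alpha\},T)$ be a $2$-spherical RGD system with $T$ finite and with finite root groups of order at least five. Then the centralizer $G_\theta$ of every quasi-flip $\theta$ of $G$ is finitely generated.
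\end{theorem}

\begin{proof}
By Proposition \ref{prop:high} there is a non-empty, connected, $G_\theta$-invariant set $X$ of chambers on which $\lt$ is bounded. If there are isolated nodes, we take the product of the set given by that proposition with the finite factors of Remark \ref{rem:isolated}.

Let $c\in X$ and $w=\dt(c)$. The stabilizer $H$ of $(c,\theta(c))$ in $G$ is conjugate to a product of $T$ and $\ell(w)$ root groups, so it is finite. It contains the stabilizer of $c$ in $G_\theta$.

For every chamber $c'$ with $\dt(c')=w$, choose $g\in G$ mapping $(c,\theta(c))$ to $(c',\theta(c'))$. Then $\theta(g)^{-1}g\in H$. If $g_1$ and $g_2$ give the same element of $H$, then $g_2g_1^{-1}\in G_\theta$. Hence $G_\theta$ has at most $|H|$ orbits on the chambers with $\theta$-codistance $w$.

So $G_\theta$ acts on the connected, locally finite graph $X$ with finitely many orbits and finite stabilizers. It is therefore finitely generated.
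\end{proof}

{\footnotesize
\begin{thebibliography}{DHKV}

\bibitem[Ab]{Ab} P.~Abramenko, \emph{Twin buildings and applications to $S$-arithmetic groups}, Lecture Notes in Math.\ 1641, Springer, 1996.

\bibitem[AB]{AB} P.~Abramenko, K.~S.~Brown, \emph{Buildings. Theory and applications}, Graduate Texts in Math.\ 248, Springer, 2008.

\bibitem[BGHS]{BGHS} C.~Bennett, R.~Gramlich, C.~Hoffman, S.~Shpectorov, Curtis--Phan--Tits theory, in: \emph{Groups, combinatorics and geometry (Durham, 2001)}, World Scientific, 2003, 13--29.

\bibitem[Br]{Br} A.~E.~Brouwer, The complement of a geometric hyperplane in a generalized polygon is usually connected, in: \emph{Finite geometry and combinatorics (Deinze, 1992)}, Cambridge Univ.\ Press, 1993, 53--57.

\bibitem[DHKV]{DHKV} T.~De Medts, F.~Haot, R.~Knop, H.~Van Maldeghem, On the uniqueness of the unipotent subgroups of some Moufang groups, in: \emph{Finite geometries, groups, and computation}, de Gruyter, 2006, 43--66.

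\bibitem[DW]{DW} T.~De Medts, R.~M.~Weiss, Moufang sets and Jordan division algebras, \emph{Math.\ Ann.} 335 (2006), 415--433.

\bibitem[DGM]{DGM} A.~Devillers, R.~Gramlich, B.~M\"uhlherr, The sphericity of the complex of non-degenerate subspaces, \emph{J.\ London Math.\ Soc.} 79 (2009), 684--700; arXiv:0711.3468.

\bibitem[DM]{DM} A.~Devillers, B.~M\"uhlherr, On the simple connectedness of certain subsets of buildings, \emph{Forum Math.} 19 (2007), 955--970.

\bibitem[FH]{FH} W.~Feit, G.~Higman, The nonexistence of certain generalized polygons, \emph{J.\ Algebra} 1 (1964), 114--131.

\bibitem[GHM]{GHM} R.~Gramlich, M.~Horn, B.~M\"uhlherr, Abstract involutions of algebraic groups and of Kac--Moody groups, \emph{J.\ Group Theory} 14 (2011), 213--249; arXiv:0905.1280.

\bibitem[HW]{HW} A.~G.~Helminck, S.~P.~Wang, On rationality properties of involutions of reductive groups, \emph{Adv.\ Math.} 99 (1993), 26--96.

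\bibitem[Ho]{Horn} M.~Horn, \emph{Involutions of Kac--Moody groups}, Dissertation, TU Darmstadt, 2009.

\bibitem[KW]{KW} R.~K\"ohl, S.~Witzel, The sphericity of the Phan geometries of type $B_n$ and $C_n$ and the Phan-type theorem of type $F_4$, \emph{Trans.\ Amer.\ Math.\ Soc.} 365 (2013), 1577--1602; arXiv:0901.1156.

\bibitem[Sp]{Sp} T.~A.~Springer, Some results on algebraic groups with involutions, in: \emph{Algebraic groups and related topics}, Adv.\ Stud.\ Pure Math.\ 6, North-Holland, 1985, 525--543.

\bibitem[Ti]{Ti} J.~Tits, Uniqueness and presentation of Kac--Moody groups over fields, \emph{J.\ Algebra} 105 (1987), 542--573.

\bibitem[TW]{TW} J.~Tits, R.~M.~Weiss, \emph{Moufang polygons}, Springer, 2002.

\end{thebibliography}
}

\end{document}
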